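\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W_q}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\mv}{\mathsf m}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The $RLLL$ relation in arbitrary irreducible representations]
{The $RLLL$ relation for quantized six-vertex models\\
in arbitrary irreducible representations\\ of the $q$-Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We study the tetrahedron equation $RLLL=LLLR$ for the quantized six-vertex model, with each $L$ taken in an arbitrary irreducible representation of the $q$-Weyl algebra or in the Fock representation. Without Fock representations, the solution space is finite dimensional for all nonzero parameters and is never one dimensional. Its generic dimension is a mixed volume of Newton polygons. With a Fock representation, the equation is equivalent to at most four two-term relations. In particular we solve all 27 types built from the three $L$ operators of Kuniba, Matsuike and Yoneyama, who treated 11. The types XXX, XZZ, ZZX and ZXZ, which they left open, have generic dimensions $2,2,2$ and $6$, with bases given by $q$-hypergeometric series.

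\section{Introduction}

The tetrahedron equation \cite{Za} plays the role of the Yang-Baxter equation for three dimensional lattice models. We are concerned with its linear version, the $RLLL$ relation
\begin{equation}\label{rlll}
R_{456}L_{236}L_{135}L_{124}=L_{124}L_{135}L_{236}R_{456}.
\end{equation}
The spaces $1,2,3$ are $\C^2$, and $L$ is a six-vertex model with weights in the $q$-Weyl algebra $\W$. After representations have been chosen for the spaces $4,5,6$, the problem is to find all $R$.

Kuniba, Matsuike and Yoneyama \cite{KMY} considered three representations, called X, Z and O, the last being the Fock representation. This gives 27 types of \eqref{rlll}. For generic parameters they solved the eight types made of O and Z, together with XXZ, ZXX and XZX. Type OOO goes back to \cite{KV,BS}. They left XXX, XZZ, ZZX and ZXZ as an open problem, and did not treat the twelve types containing both O and X. Later Inoue, Kuniba, Sun, Terashima and Yagi \cite{IKSTY} constructed an operator solving \eqref{rlll} from four quantum dilogarithms. Its matrix elements reproduce the solution of type ZZZ in one representation, and are given by a contour integral in the other. For solutions in modular, cyclic and related settings, see \cite{BMS,IKSTY,BKMS}. These later works construct particular solutions, whereas our subject is the whole solution space.

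We allow all irreducible $\W$-modules, and assume throughout that $q\in\C^\times$ is not a root of unity. The results are the following.
\begin{itemize}
\item[(a)] For irreducible $\W$-modules compatible with the conservation laws, and for all nonzero parameters, the dimension of the solution space is finite and at least an explicit mixed volume $\mv\ge2$. It equals $\mv$ for generic parameters (Theorem \ref{th:dim}).
\item[(b)] For XXX, XZZ and ZZX one has $\mv=2$, and for ZXZ one has $\mv=6$. Explicit bases are given for $|q|<1$ (Theorem \ref{th:basis}).
\item[(c)] Suppose that one of the representations is O, and the others are O or arbitrary $\W$-modules. Then solutions correspond bijectively to their vacuum components, which are subject only to two-term relations (Theorem \ref{th:fock}). This settles the 19 types containing O without any genericity assumption (Corollary \ref{co:19}).
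\end{itemize}
All three rest on Proposition \ref{pr:six}, which replaces the 18 components of \eqref{rlll} by two conservation laws and four mutually commuting three-term equations. Each of the latter is the difference equation of a quantum dilogarithm, in accordance with the four factors in \cite{IKSTY}.

Section \ref{s:setup} fixes the notation and proves this reduction. Sections \ref{s:dim}, \ref{s:XZ} and \ref{s:O} contain (a), (b) and (c). Section \ref{s:dis} lists the 27 types in a table and states what is not covered. Appendix \ref{app} proves an auxiliary fact on quantum tori.

\section{Quantized six-vertex models}\label{s:setup}

\subsection{$q$-Weyl algebra and 3D $L$ operator}

The algebra $\W$ is generated by $X^{\pm1},Z^{\pm1}$ with $XZ=qZX$. We put $p=q^2$. For $r,s,f,g\in\C^\times$, let $L=\sum E_{ai}\otimes E_{bj}\otimes L^{ab}_{ij}$, where $a,b,i,j\in\{0,1\}$ and the nonzero weights are
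\[
L^{00}_{00}=r,\quad L^{11}_{11}=s,\quad L^{10}_{10}=fX,\quad L^{01}_{01}=gX,\quad
L^{10}_{01}=Z,\quad L^{01}_{10}=Y:=rsZ^{-1}(1-hX^2),
\]
with $h=-fg/(qrs)$. In terms of the parameters $t,w$ of \cite{KMY}, $f=tw$ and $g=-qt$. Note that
\begin{equation}\label{YZ}
XY=q^{-1}YX,\qquad ZY=rs+q^{-1}fgX^2,\qquad YZ=rs+qfgX^2 .
\end{equation}

We call the spaces $4,5,6$ the \emph{slots} $\nu=1,2,3$, and attach the subscript $\nu$ to their generators and parameters. A \emph{Weyl slot} carries a right $\W$-module $N_\nu$ of bra vectors and a left $\W$-module $M_\nu$ of ket vectors. The two examples in \cite{KMY} have $M_\nu=\bigoplus_{m\in\Z}\C|m\rangle$ with
\begin{align*}
\text{type X:}\quad&X|m\rangle=q^m|m\rangle,\quad Z|m\rangle=|m+1\rangle,\\
\text{type Z:}\quad&X|m\rangle=|m-1\rangle,\quad Z|m\rangle=q^m|m\rangle,
\end{align*}
and $N_\nu$ spanned by the dual basis. A slot of \emph{type O} is obtained from type X by imposing $h_\nu=1$ and restricting to $m\ge0$. There only $X^{\pm1},Y,Z$ act, and $Y|0\rangle=0$, $\langle0|Z=0$. The operator $L^O$ of \cite{KMY} is the case $r=s=1$.

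\subsection{$RLLL$ relation}

By $R$ we mean a bilinear form $\langle n|R|m\rangle$ on $(N_1\otimes N_2\otimes N_3)\times(M_1\otimes M_2\otimes M_3)$. It can be multiplied from both sides by the weights of $L$, so \eqref{rlll} makes sense. We write $\Sol$ for the space of solutions. For the types X, Z, O, a form is an arbitrary array $R^{a,b,c}_{i,j,k}=\langle a,b,c|R|i,j,k\rangle$, exactly as in \cite{KMY}.

The relation \eqref{rlll} amounts to $RT_{lm}=\tilde T_{lm}R$ and $RS_{lm}=\tilde S_{lm}R$ for $1\le l,m\le3$. We denote these equations by $[T_{lm}]$ and $[S_{lm}]$. Here $T$ and $\tilde T$ are the blocks of the two triple products of $L$ in the basis $100,010,001$:
\begin{align*}
T&=\begin{pmatrix}
r_3f_1f_2X_1X_2&r_3f_2Z_1X_2&r_1r_3Z_2\\
r_2f_3Y_1X_3+f_1X_1Y_2Z_3&r_2g_1f_3X_1X_3+Z_1Y_2Z_3&r_1g_2X_2Z_3\\
r_2Y_1Y_3+f_1g_3X_1Y_2X_3&r_2g_1X_1Y_3+g_3Z_1Y_2X_3&r_1g_2g_3X_2X_3
\end{pmatrix},\\
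\tilde T&=\begin{pmatrix}
r_3f_1f_2X_1X_2&r_2f_3Z_1X_3+f_1X_1Z_2Y_3&r_2Z_1Z_3+f_1g_3X_1Z_2X_3\\
r_3f_2Y_1X_2&r_2g_1f_3X_1X_3+Y_1Z_2Y_3&r_2g_1X_1Z_3+g_3Y_1Z_2X_3\\
r_1r_3Y_2&r_1g_2X_2Y_3&r_1g_2g_3X_2X_3
\end{pmatrix}.
\end{align*}
The blocks $S,\tilde S$ in the basis $011,101,110$ arise from these by $r\leftrightarrow s$, $f\leftrightarrow g$, $Z\leftrightarrow Y$. Exchanging the slots $1$ and $3$ together with $f\leftrightarrow g$ permutes the equations by $(l,m)\mapsto(4-m,4-l)$. We call this the \emph{mirror symmetry}.

\subsection{Reduction to six equations}

\begin{proposition}\label{pr:six}
For three Weyl slots, \eqref{rlll} is equivalent to
\begin{align}
RX_1X_2&=X_1X_2R,\qquad RX_2X_3=X_2X_3R,\label{C}\\
r_1r_3\,RZ_2&=(r_2Z_1Z_3+f_1g_3X_1Z_2X_3)R,\label{E1}\\
s_1s_3\,Z_2R&=R(s_2Z_1Z_3+g_1f_3X_1Z_2X_3),\label{E2}\\
g_2\,Z_1RX_2Z_3&=s_1g_3\,Z_2X_3R+q^{-1}g_1r_3\,X_1RZ_2,\label{E3}\\
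f_2\,Z_3RZ_1X_2&=f_1s_3\,X_1Z_2R+q^{-1}r_1f_3\,X_3RZ_2.\label{E4}
\end{align}
\end{proposition}

\begin{proof}
The equations \eqref{C}, \eqref{E1}, \eqref{E2} are $[T_{11}],[T_{33}],[T_{13}],[S_{31}]$. Assume them. From \eqref{YZ},
\[
Z_1\tilde T_{23}=r_1s_1g_3Z_2X_3+q^{-1}g_1X_1\tilde T_{13},\qquad
S_{32}Z_1=r_1s_1f_3Z_2X_3+qf_1S_{31}X_1 .
\]
The first identity shows that $[T_{23}]$ is equivalent to \eqref{E3}. The second shows that $[S_{32}]$ is equivalent to $f_2X_2Z_3RZ_1=qf_1s_3Z_2RX_1+r_1f_3RZ_2X_3$. Multiplying this by $X_2^{-1}$ on the left and $X_2$ on the right, and using \eqref{C}, we get \eqref{E4}. By the mirror symmetry, $[T_{12}]$ and $[S_{21}]$ are equivalent to \eqref{E4} and \eqref{E3}. It remains to derive the other equations from these eight.

Let $l<l'$ and $m<m'$, and let $l'',m''$ be the remaining indices. We claim that
\begin{equation}\label{minor}
T_{l'm}T_{lm'}-qT_{lm}T_{l'm'}=r_1r_2r_3S_{l''m''},\qquad
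S_{l'm}S_{lm'}-q^{-1}S_{lm}S_{l'm'}=s_1s_2s_3T_{l''m''},
\end{equation}
and that the same holds with tildes. Put $\check L=PL$, where $P$ transposes two copies of $\C^2$. The triple products in \eqref{rlll} are $P_{13}\check L_{126}\check L_{235}\check L_{124}$ and $P_{13}\check L_{234}\check L_{125}\check L_{236}$. The one-particle block of each $\check L$ is the direct sum of $(r)$ and $\left(\begin{smallmatrix}Y&gX\\fX&Z\end{smallmatrix}\right)$. By \eqref{YZ} it is a quantum $3\times3$ matrix, and its matrix of quantum $2\times2$ minors is $r$ times the two-particle block. A product of quantum matrices with mutually commuting entries is a quantum matrix, and the matrices of minors multiply \cite[Sec.~9.2]{KS}. This gives the first identity. The second follows because the relations used are invariant under $r\leftrightarrow s$, $f\leftrightarrow g$, $Z\leftrightarrow Y$, $q\leftrightarrow q^{-1}$.

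Take $l=1$, $m'=3$ in the first identity. It shows that $[T_{1m}]$, $[T_{l'3}]$ and $[S_{l''m''}]$ imply $(RT_{l'm}-\tilde T_{l'm}R)T_{13}=0$. Since $T_{13}$ is invertible, we obtain $[T_{22}],[T_{21}],[T_{32}]$. In the same way the second identity with $(l,l',m,m')=(2,3,1,2)$ gives $[S_{22}]$, since $\tilde S_{31}$ is invertible. Then the first identity gives $[T_{31}]$. Now all $[T_{lm}]$ hold, and \eqref{minor} yields all $[S_{lm}]$.
\end{proof}

The use of quantum matrices follows the link with $A_q(sl_3)$ explained for special parameters in \cite{KO} and \cite[Sec.~5]{KMY}.

Let $X_\nu,Z_\nu$ also denote left multiplication on $R$, and let $x_\nu,z_\nu$ denote right multiplication by $X_\nu,Z_\nu$. Thus $x_\nu z_\nu=q^{-1}z_\nu x_\nu$. Put $\rho_\nu=X_\nu x_\nu^{-1}$, $\kappa_1=\rho_1\rho_2$ and $\kappa_2=\rho_2\rho_3$. Then \eqref{C}--\eqref{E4} read
\begin{equation}\label{six}
\kappa_1R=\kappa_2R=R,\qquad(1-\lambda_\alpha u_\alpha-\mu_\alpha v_\alpha)R=0\quad(\alpha=1,2,3,4),
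\end{equation}
where
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\alpha&u_\alpha&v_\alpha&\lambda_\alpha&\mu_\alpha\\\hline
1&z_2^{-1}X_1X_3Z_2&z_2^{-1}Z_1Z_3&f_1g_3/(r_1r_3)&r_2/(r_1r_3)\\
2&Z_2^{-1}x_1x_3z_2&Z_2^{-1}z_1z_3&g_1f_3/(s_1s_3)&s_2/(s_1s_3)\\
3&X_1^{-1}z_2^{-1}X_3Z_2&X_1^{-1}z_2^{-1}x_2Z_1z_3&-qs_1g_3/(g_1r_3)&qg_2/(g_1r_3)\\
4&X_3^{-1}z_2^{-1}X_1Z_2&X_3^{-1}z_2^{-1}x_2z_1Z_3&-qf_1s_3/(r_1f_3)&qf_2/(r_1f_3)
\end{array}
\]
Two facts are read off from the table. First, $u_\alpha v_\alpha=p^{\pm1}v_\alpha u_\alpha$, and every other pair among the ten monomials $\kappa_1,\kappa_2,u_\alpha,v_\alpha$ commutes. Second, the eight coefficients take all nonzero values subject to the single relation
\begin{equation}\label{bal}
\lambda_2\lambda_3\lambda_4=p\lambda_1 .
\end{equation}
We will also use $\lambda_1=h_1\lambda_3=h_3\lambda_4$ and $\lambda_2\lambda_3=ph_3$.

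\section{Solutions of $RLLL$ relation for irreducible $\W$-modules}\label{s:dim}

In this section all slots are Weyl slots and the six modules $N_\nu,M_\nu$ are irreducible.

\subsection{Newton polygons}

For $0\ne\psi\in\W$, let $\Delta(\psi)$ be the convex hull of the exponents of its monomials. Polygons may degenerate to segments. We draw the exponent of $X$ horizontally and put $H=\Delta(X-1)$. The irreducible modules $\W/\W(X-c)$, $c\in\C^\times$, will be called \emph{$X$-diagonal}. Every other irreducible module is torsion free over $\C[X^{\pm1}]$, because the torsion elements form a submodule.

\begin{lemma}\label{le:poly}
Let $M$ be irreducible and not $X$-diagonal. There is an exact sequence $0\to M'\to\W/\W\psi\to M\to0$ such that $M'$ has finite length $k$, its composition factors are $X$-diagonal, and $\Delta(\psi)=\Delta+kH$ for a lattice polygon $\Delta$ not contained in a horizontal line.
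\end{lemma}

\begin{proof}
Choose $\psi=\sum_{n=0}^d\psi_n(X)Z^n\neq0$ annihilating a fixed generator of $M$, with $d$ minimal. Then $d\ge1$. Division with remainder over $\C(X)$ shows that the kernel $M'$ is torsion over $\C[X^{\pm1}]$. As $\W$ is Noetherian, $M'$ is generated by a finite dimensional $\C[X^{\pm1}]$-module. Hence it has finite length $k$, with $X$-diagonal factors.

Localize $\W/\W\psi$ at $X=c$. It has the generators $Z^n$ and the relations $\sum_n\psi_n(q^{-m}X)Z^{m+n}$, $m\in\Z$. For $|m|>m_0$, say, both extreme coefficients are units, and the relation merely eliminates a generator. We are left with a finite band matrix having $\prod_{|m|\le m_0}\psi_0(q^{-m}X)$ and $\prod_{|m|\le m_0}\psi_d(q^{-m}X)$ among its maximal minors. So the length of the torsion is at most the number of roots of $\psi_0$ in $cq^\Z$, and likewise for $\psi_d$. This length is the number of factors of $M'$ on which $X$ has spectrum $cq^\Z$. Summing over $c\in\C^\times/q^\Z$, we see that the top and the bottom side of $\Delta(\psi)$ have length at least $k$. Hence $kH$ is a Minkowski summand.
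\end{proof}

We set $\Delta(M)=\Delta$, for any choice of $\psi$ in the lemma, and $\Delta(M)=H$ if $M$ is $X$-diagonal. Right modules are treated in the same way. For type Z the polygon is the vertical unit segment.

The mixed volume $\MV$ of $n$ lattice polytopes in $\Z^n$ is normalized so that for $n$ segments it is the absolute value of their determinant. We need the following analogue of Bernstein's theorem \cite{Be}. Let $\Gamma=\Gamma_1\oplus\dots\oplus\Gamma_n$ be the orthogonal sum of copies of $\Z^2$ with nonzero integral skew forms, and let $\omega$ be the total form. Let $A=A_1\otimes\dots\otimes A_n$ be the quantum torus, with monomials $e^\gamma$ satisfying $e^\gamma e^\delta=q^{\omega(\gamma,\delta)}e^\delta e^\gamma$. Let $\Lambda\subset\Gamma$ be isotropic with $\Gamma/\Lambda\cong\Z^n$. The $e^\ell$ with $\ell\in\Lambda$ span a Laurent polynomial ring $\mathcal B$.

\begin{proposition}\label{pr:tool}
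Let $V=V_1\otimes\dots\otimes V_n$, where $V_i$ is an irreducible $A_i$-module or is $A_i/A_i\psi_i$ with $\psi_i\ne0$. Let $\Delta_i$ be the image in $(\Gamma/\Lambda)_{\mathbb R}$ of $\Delta(V_i)$ or $\Delta(\psi_i)$, respectively.
\begin{itemize}
\item[(i)] There are finitely many pairs $(\ell,c)\in(\Lambda\setminus0)\times\C^\times$ such that, for every $k_0$, the $\mathcal B$-module $V$ becomes finitely generated after all $e^\ell-cq^k$ with $|k|\ge k_0$ are inverted. In particular the localization $V_{\mathfrak p}$ is finitely generated for every prime $\mathfrak p\subset\mathcal B$.
\item[(ii)] The rank of $V$ over $\mathcal B$ is $\MV(\Delta_1,\dots,\Delta_n)$.
\end{itemize}
\end{proposition}

The proof is in Appendix \ref{app}.

\subsection{Dimension of the solution space}

Call a slot \emph{diagonal} if $N_\nu$ and $M_\nu$ are both $X$-diagonal. Then $\rho_\nu$ is diagonalizable on $N_\nu\otimes M_\nu$, with spectrum $\vartheta_\nu q^\Z$ for some $\vartheta_\nu$. Call the six modules \emph{compatible} if those of $\vartheta_1,\vartheta_2^{-1},\vartheta_3$ which are defined agree modulo $q^\Z$. This is automatic if at most one slot is diagonal, and also if every diagonal slot has dual bases of bra and ket vectors, as in type X.

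Let $\Z^{12}$ be the lattice of exponents of $X_\nu,Z_\nu,x_\nu,z_\nu$, and identify monomials with their exponents. Let $\mathsf K$ be the span of $\kappa_1,\kappa_2$. Place $\Delta(N_\nu)$ in the $(X_\nu,Z_\nu)$ plane and $\Delta(M_\nu)$ in the $(x_\nu,z_\nu)$ plane. If several slots are diagonal, replace $\Delta(M_\nu)$ by the vertical unit segment in all but one of them. With the triangles $\nabla_\alpha=\mathrm{conv}(0,u_\alpha,v_\alpha)$, set
\begin{equation}\label{mv}
\mv=\MV\bigl(\Delta(N_1),\Delta(N_2),\Delta(N_3),\Delta(M_1),\Delta(M_2),\Delta(M_3),\nabla_1,\nabla_2,\nabla_3,\nabla_4\bigr),
\end{equation}
computed in $\Z^{12}/\mathsf K\cong\Z^{10}$. We say that a statement holds for \emph{generic} parameters if it holds whenever finitely many nonconstant Laurent monomials in $r_\nu,s_\nu,f_\nu,g_\nu$ avoid finitely many sets $cq^\Z$.

\begin{theorem}\label{th:dim}
If the modules are not compatible, then $\Sol=0$. If they are compatible, then
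\[
2\le\mv\le\dim\Sol<\infty
\]
for all nonzero parameters, and $\dim\Sol=\mv$ for generic parameters.
\end{theorem}

\begin{proof}
The operators $X_\nu,Z_\nu,x_\nu,z_\nu$ act from the right on $U=\bigotimes_\nu(N_\nu\otimes M_\nu)$. By Proposition \ref{pr:six}, $\Sol$ is dual to the quotient of $U$ by the images of the six operators $\kappa_j-1$ and $1-\lambda_\alpha u_\alpha-\mu_\alpha v_\alpha$.

\emph{Step 1: several diagonal slots.}
Let $\nu,\nu'$ be diagonal, and let $\kappa\in\mathsf K$ be the monomial of the form $\rho_\nu\rho_{\nu'}^{\pm1}$. It is diagonalizable on $U$. If $1$ is not an eigenvalue, then $\Sol=0$, which proves the first assertion. Otherwise write $\kappa=x_\nu^{-1}\kappa'$ and $U=M_\nu\otimes U'$. Then $\kappa'$ decomposes $U'$ into eigenspaces $U'_c$, where $c$ runs over the spectrum of $X$ on $M_\nu$. Realize $M_\nu$ as $\bigoplus_c\C[X^{\pm1}]/(X-c)$, and the ket module of type Z as $\C[X^{\pm1}]$. In both, $Z$ acts by $\varphi(X)\mapsto\varphi(q^{-1}X)$. With either of them in place of $M_\nu$ we get
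\[
U/U(\kappa-1)=\bigoplus_c\C[X^{\pm1}]/(X-c)\otimes U'_c ,
\]
with the same action of all monomials commuting with $\kappa$. So $\Sol$ is unchanged when $M_\nu$ is replaced by the module of type Z. This is the replacement made in \eqref{mv}. From now on we may assume that at most one slot is diagonal.

\emph{Step 2: finiteness and the lower bound.}
Let $\hat u_\alpha^{\pm1},\hat v_\alpha^{\pm1}$ generate a copy $\hat A_\alpha$ of the algebra generated by $u_\alpha^{\pm1},v_\alpha^{\pm1}$. Put
\[
\mathcal G_\alpha=\hat A_\alpha/\hat A_\alpha(1-\hat u_\alpha-\hat v_\alpha),\qquad V=U\otimes\mathcal G_1\otimes\dots\otimes\mathcal G_4 .
\]
Define operators on $V$ by $\hat\lambda_\alpha(w\otimes w')=wu_\alpha^{-1}\otimes\hat u_\alpha w'$ and $\hat\mu_\alpha(w\otimes w')=wv_\alpha^{-1}\otimes\hat v_\alpha w'$. The ten monomials $\kappa_1,\kappa_2,\hat\lambda_\alpha,\hat\mu_\alpha$ commute. Let $\Lambda\subset\Z^{20}$ be their span. Then $\Z^{20}/\Lambda=\Z^{12}/\mathsf K$, and the polygon of $\mathcal G_\alpha$ maps to $\nabla_\alpha$. By Proposition \ref{pr:tool}, $V$ has rank $\mv$ over $\mathcal B$ and finitely generated localizations.

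Passing to the fiber of $V$ at $\kappa_j=1$, $\hat\lambda_\alpha=\lambda_\alpha$, $\hat\mu_\alpha=\mu_\alpha$ identifies $\hat u_\alpha,\hat v_\alpha$ with $\lambda_\alpha u_\alpha,\mu_\alpha v_\alpha$. This fiber is therefore the quotient of $U$ dual to $\Sol$. Nakayama's lemma gives $\mv\le\dim\Sol<\infty$.

\emph{Step 3: generic equality.}
By \eqref{bal}, our points fill the seven dimensional torus $\mathbb T$ defined by the prime ideal
\[
\mathfrak p=(\kappa_1-1,\ \kappa_2-1,\ \kappa_3-p),\qquad\kappa_3=\hat\lambda_1^{-1}\hat\lambda_2\hat\lambda_3\hat\lambda_4 .
\]
We must show that the rank does not jump along $\mathbb T$. Recall that over a group algebra, the tensor product over $\C$ of a flat module with any module is flat. If slot $\nu$ is not diagonal, one of $N_\nu,M_\nu$ is flat over $\C[X^{\pm1}]$, so $N_\nu\otimes M_\nu$ is flat over $\C[\rho_\nu^{\pm1}]$. There are two such slots $\nu,\nu'$, and $\mathsf K$ projects isomorphically onto the span of $\rho_\nu,\rho_{\nu'}$. Hence $V$ is flat over $\C[\kappa_1^{\pm1},\kappa_2^{\pm1}]$. Next, $\mathcal G_1$ is torsion free over $\C[\hat u_1^{\pm1}]$ by the estimate in the proof of Lemma \ref{le:poly}, since the coefficient of $\hat v_1$ has no roots. Hence $V/(\kappa_1-1,\kappa_2-1)V$ is flat over $\C[\kappa_3^{\pm1}]$. So the three generators of $\mathfrak p$ form a regular sequence on $V_{\mathfrak p}$. As $\mathcal B_{\mathfrak p}$ is regular of dimension three, $V_{\mathfrak p}$ is free. Thus $V/\mathfrak pV$ has rank $\mv$ over $\mathcal B/\mathfrak p$.

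Consider the pairs $(\ell,c)$ of Proposition \ref{pr:tool}(i) for which $e^\ell$ is not constant on $\mathbb T$. Let $\mathbb T^\circ$ be the set where $e^\ell\notin cq^\Z$ for all of them. For large $k_0$, none of the inverted elements vanishes anywhere on $\mathbb T^\circ$. Hence the fiber has dimension $\mv$ on $\mathbb T^\circ$ outside some proper Zariski closed subset of $\mathbb T$. A monomial $e^\gamma$ commuting with $\kappa_1,\kappa_2,\kappa_3$ identifies the fiber at a point with the fiber at its translate under $e^\ell\mapsto q^{\omega(\ell,\gamma)}e^\ell$. These translations preserve $\mathbb T^\circ$. Their exponents form a lattice of rank seven, so every orbit is Zariski dense in $\mathbb T$. Therefore the dimension is $\mv$ on all of $\mathbb T^\circ$.

\emph{Step 4: $\mv\ge2$.}
Choose an edge vector of each of the six polygons, not horizontal unless the module is $X$-diagonal. They span an isotropic subspace $\mathcal E\subset\Q^{12}$. A nonzero vector of $\mathsf K_\Q$ has nonzero horizontal components in both planes of at least two slots, so $\mathcal E\cap\mathsf K_\Q=0$. For vectors $w_1,\dots,w_4$, let $D(w_1,\dots,w_4)$ be their determinant together with the six edges in $\Z^{12}/\mathsf K$. If $w_\alpha$ is an edge of $\nabla_\alpha$, then $\mv\ge|D|$ by monotonicity of the mixed volume. It suffices to make $D$ even and nonzero. From the table,
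\begin{equation}\label{mod2}
u_1\equiv u_2\equiv u_3\equiv u_4\equiv v_1+v_2+v_3+v_4\pmod{2\Z^{12}+\mathsf K}.
\end{equation}

All $u_\alpha,v_\alpha$ lie in $\mathsf K^\perp$, and $\mathcal E'=(\mathcal E+\mathsf K_\Q)\cap\mathsf K^\perp$ is isotropic. Let $\{u_\alpha\}_{\alpha\in J}$ be a maximal subfamily independent modulo $\mathcal E'$. Take $w_\alpha=u_\alpha$ for $\alpha\in J$ and $w_\alpha=v_\alpha$ otherwise. Then $D\ne0$. Indeed, suppose $\sum c_\alpha w_\alpha\in\mathcal E'$. For $\beta\notin J$, the space $\mathcal E'$ contains $u_\beta$ plus a combination of the $u_\alpha$, $\alpha\in J$. Pairing with this vector gives $c_\beta=0$, and then all $c_\alpha$ vanish.

If $|J|\ge2$, this $D$ is even by \eqref{mod2}. If $|J|\le1$, then $D(v_1-\epsilon_1u_1,\dots,v_4-\epsilon_4u_4)$ is an affine function of $\epsilon$, and it is not identically zero by what we have just shown. The points of $\{0,1\}^4$ with odd sum span $\Q^4$ affinely, so the function is nonzero at one of them. There the four vectors are edges whose sum vanishes modulo $2$ by \eqref{mod2}. Hence $D$ is even.
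\end{proof}

\subsection{Examples}\label{ss:ex}

By Bernstein's theorem \cite{Be}, $\mv$ is the number of solutions, in the commutative torus $\kappa_1=\kappa_2=1$, of ten generic equations with the given Newton polygons. Write $[m_1,m_2,m_3]$ for a generic linear relation among three monomials. The triangles give
\[
[z_2,X_1X_3Z_2,Z_1Z_3],\quad[Z_2,x_1x_3z_2,z_1z_3],\quad[X_1z_2,X_3Z_2,x_2Z_1z_3],\quad[X_3z_2,X_1Z_2,x_2z_1Z_3].
\]
For the types X and Z, each of the other six equations fixes one variable.

For XXX, all $X_\nu,x_\nu$ and $z_1,z_2$ are fixed. The four relations express $Z_1Z_3$, $z_3$, $Z_1z_3$, $Z_3$ as linear functions of $Z_2$. Their consistency is a quadratic equation, so $\mv=2$. For XZZ, they express $Z_1,z_1,x_2Z_1,x_2z_1$ as linear functions of $X_3$, and again $\mv=2$. Type ZZX is the mirror image.

For ZXZ the unknowns are $X_1,X_3,z_2$ and $\sigma=Z_2/z_2$. The first two relations give $z_2=l_1/Q$ and $X_1X_3z_2=l_2/Q$. The last two give $X_1z_2=l_3/Q'$ and $X_3z_2=l_4/Q'$. Here the $l_i$ are linear and $Q,Q'$ are quadratic in $\sigma$, and they are pairwise coprime. The solutions correspond to the roots of $l_1l_2Q'^2=l_3l_4Q^2$, so $\mv=6$.

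The same count gives $4$ for ZZZ and $2$ for XXZ, ZXX and XZX. These are the numbers of sectors found in \cite{KMY}.

\section{Solutions of $RLLL$ relation for types X and Z}\label{s:XZ}

In this section $|q|<1$ and the parameters are generic. We use
\[
(z)_\infty=\prod_{m\ge0}(1-zp^m),\qquad(z)_m=\frac{(z)_\infty}{(zp^m)_\infty}\quad(m\in\Z),\qquad d=a-i,\quad n=j-b,\quad e=c-k,
\]
and
\[
y=\frac{f_1r_1g_2s_2}{g_1s_1f_2r_2},\qquad y'=\frac{g_3r_3f_2s_2}{f_3s_3g_2r_2}.
\]
For each type we give an array $K=K^{a,b,c}_{i,j,k}(\zeta)$ of meromorphic functions, a constant $\eta$, and a set $\Pi$ representing the $p^\Z$-orbits of poles of $K$ in $\C^\times$. For $\zeta_0\in\Pi$ put
\begin{equation}\label{res}
\langle K\rangle_{\zeta_0}=\sum_{m\in\Z}\eta^m\Res_{\zeta=\zeta_0p^{-m}}K(\zeta)\frac{d\zeta}{\zeta},\qquad\text{so that}\qquad
\langle K(p\zeta)\rangle_{\zeta_0}=\eta\,\langle K(\zeta)\rangle_{\zeta_0}.
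\end{equation}
In each case the terms vanish for $m\ll0$. Either the sum is finite, or the ratio of consecutive terms is $\eta$ times a rational function of $p^m$ whose value at $0$ is a power of $p$. In the latter case the sum is a series ${}_{l+1}\phi_l$ up to a factor. It converges for small $\eta$, and is understood as its meromorphic continuation, whose poles in $\C^\times$ lie in $p^\Z$ \cite[Sec.~4.5]{GR}.

\subsection{XXX type}
Set $\eta=h_2$, $\Pi=\{1,h_3/h_1\}$ and
\begin{align}
K^{a,b,c}_{i,j,k}&=\delta^{a+b}_{i+j}\delta^{b+c}_{j+k}\,q^{ik+b(c-a)}\mu_1^n
\Bigl(\frac{r_2f_3}{f_2r_3}\Bigr)^i\Bigl(-\frac{g_1f_2}{qr_1s_2}\Bigr)^k\Bigl(\frac{\lambda_3}{\zeta}\Bigr)^bG(\zeta),\label{Kxxx}\\
G(\zeta)&=\frac{(h_1p^{a+1}\zeta)_\infty\,(p^{-k}\zeta/h_3)_\infty}{(\zeta)_\infty\,(p^{a-c}h_1\zeta/h_3)_\infty}.\notag
\end{align}
For instance,
\[
\langle\zeta^{-b}G\rangle_1=-\frac{(h_1p^{a+1})_\infty(p^{-k}/h_3)_\infty}{(p)_\infty(p^{a-c}h_1/h_3)_\infty}\;
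{}_2\phi_1\biggl(\genfrac{}{}{0pt}{}{p^{-a}/h_1,\ h_3p^{k+1}}{p^{c-a+1}h_3/h_1};p,\,h_2p^{j+1}\biggr).
\]

\subsection{XZZ and ZZX types}
For XZZ set $\eta=y$, $\Pi=\{1,\lambda_3/\lambda_2\}$ and
\begin{equation}\label{Kxzz}
K^{a,b,c}_{i,j,k}=q^{d(k-j)-in+e(a+n)}\frac{\mu_1^a}{\mu_2^i}\Bigl(\frac{s_1f_2}{f_1s_2}\Bigr)^n\Bigl(\frac{\zeta}{\lambda_3}\Bigr)^e
\frac{(h_1p^{a+1}\zeta)_\infty\,\bigl(p^{n+1}\zeta/(\lambda_3\lambda_4)\bigr)_\infty}{(\zeta)_\infty\,(p^{i+n}\lambda_2\zeta/\lambda_3)_\infty}.
\end{equation}
Both sums are ${}_2\phi_1$ series with argument $yp^{1+d-e}$. The data for ZZX are the mirror image.

\subsection{ZXZ type}
Set $\eta=h_2$, $\Pi=\{1,\ (yy')^{-1},\ \pm(yy')^{-1/2},\ \pm q(yy')^{-1/2}\}$ and
\begin{equation}\label{Kzxz}
K^{a,b,c}_{i,j,k}=q^{n(a+c)-de+b(d+e)}\frac{\mu_1^j}{(\mu_2\zeta)^b}\Bigl(\frac{r_1g_2}{g_1r_2}\Bigr)^d\Bigl(\frac{f_2r_3}{r_2f_3}\Bigr)^e
\frac{(pA)_\infty(pB)_\infty}{(\zeta)_\infty(C)_\infty(pAB)_n},
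\end{equation}
where $A=yp^{-e}\zeta$, $B=y'p^{-d}\zeta$ and $C=p^{n+1}AB/\zeta$. The first two elements of $\Pi$ give ${}_6\phi_5$ series with argument $h_2p^{j+1}$. The other four give finite sums, which vanish unless $j>b$.

\begin{theorem}\label{th:basis}
For the types XXX, XZZ, ZZX and ZXZ, the arrays $R=\langle K\rangle_{\zeta_0}$, $\zeta_0\in\Pi$, form a basis of $\Sol$.
\end{theorem}

\begin{proof}
With $a$ and $i$ standing for the upper and lower index of any slot, the operators act by
\[
\begin{array}{lllll}
\text{type X:}&(XR)^a=q^aR^a,&(ZR)^a=R^{a-1},&(xR)_i=q^iR_i,&(zR)_i=R_{i+1},\\[2pt]
\text{type Z:}&(XR)^a=R^{a+1},&(ZR)^a=q^aR^a,&(xR)_i=R_{i-1},&(zR)_i=q^iR_i .
\end{array}
\]
Each $K$ satisfies \eqref{C}. In the first two types, $\lambda_\alpha u_\alpha$ multiplies $K$ by the following factor:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\alpha&1&2&3&4\\\hline
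\text{XXX}&h_1p^a\zeta&h_3p^{k+1}/\zeta&\zeta&p^{a-c}h_1\zeta/h_3\\
\text{XZZ}&h_1p^a\zeta&p^{i+n}\lambda_2\zeta/\lambda_3&\zeta&p^{-n}\lambda_3\lambda_4/\zeta
\end{array}
\]
Using only $(z)_\infty=(1-z)(pz)_\infty$, one finds
\begin{equation}\label{ker}
\mu_\alpha v_\alpha K=(1-\lambda_\alpha u_\alpha)K\quad(\alpha=1,2,4),\qquad(\mu_3v_3K)(p\zeta)=\eta\,(1-\zeta)K(\zeta).
\end{equation}
In each of these identities exactly one infinite product changes. For example, the last one for XXX is
\[
\mu_3q^{j-1-a}K^{a-1,b,c}_{i,j-1,k+1}(p\zeta)=-\frac{\mu_3}{q\mu_1}\frac{g_1f_2}{qr_1s_2}(1-\zeta)K^{a,b,c}_{i,j,k}(\zeta)=h_2(1-\zeta)K^{a,b,c}_{i,j,k}(\zeta).
\]
By \eqref{res}, the identities \eqref{ker} give \eqref{six} for $\langle K\rangle_{\zeta_0}$.

For ZXZ we display only the indices and arguments which change. From \eqref{Kzxz},
\begin{align*}
\frac{r_1r_3K_{j+1}}{r_2q^{a+c}K}&=\frac{1-C}{1-C\zeta},&
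-\frac{f_1g_3K^{a+1,b-1,c+1}(p\zeta)}{\eta\,r_2q^{a+c}K}&=\frac{C(1-\zeta)}{1-C\zeta},\\
\frac{s_1s_3K^{b-1}}{s_2q^{i+k}K}&=\frac{\zeta(1-C)}{1-C\zeta},&
-\frac{g_1f_3K_{i-1,j+1,k-1}(p\zeta)}{\eta\,s_2q^{i+k}K}&=\frac{1-\zeta}{1-C\zeta},\\
\frac{s_1g_3K^{b-1,c+1}}{g_2q^{a+j+k}K}&=\frac{B(1-A)}{1-AB},&
\frac{q^{-1}g_1r_3K^{a+1}_{j+1}}{g_2q^{a+j+k}K}&=\frac{1-B}{1-AB}.
\end{align*}
The two entries in each line add up to $1$. With \eqref{res}, this proves \eqref{E1}, \eqref{E2} and \eqref{E3}. Since $K$ is mirror symmetric, \eqref{E4} follows too. All these relations hold as identities of series in $\eta$ after the monomial prefactor of $K$ is removed, so they survive the continuation. By Proposition \ref{pr:six}, $\langle K\rangle_{\zeta_0}\in\Sol$.

To prove independence, choose indices for which $K$ has a pole in every orbit listed in $\Pi$. For ZXZ any indices with $n\ge2$ will do. The poles are simple. Now increase both $b$ and $j$ by $N$, or, for XZZ, decrease $c$ by $N$. This multiplies $K$ by $(\mathrm{const}/\zeta)^N$, and for large $N$ the series converge absolutely. A linear relation among the $\langle K\rangle_{\zeta_0}$ gives $\sum_\zeta c_\zeta\zeta^{-N}=0$ for all large $N$, where $\zeta$ runs over distinct poles accumulating only at infinity. The generating function in $N$ has a pole at each $\zeta$ with $c_\zeta\ne0$. So all $c_\zeta$ vanish and the relation is trivial. Finally $|\Pi|=\dim\Sol$ by Theorem \ref{th:dim} and Section \ref{ss:ex}.
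\end{proof}

\begin{remark}
Up to conventions, $G$ in \eqref{Kxxx} is the integrand of the contour integral in \cite[eq.~(1.2)]{IKSTY}, which is taken against an integral power of the variable. That integral corresponds to the residue at $\zeta=0$ used in the next section when $h_2=1$. For generic $h_2$ it has to be replaced by the two sums \eqref{res}.
\end{remark}

\section{Solutions of $RLLL$ relation containing type O}\label{s:O}

We return to any $q$ which is not a root of unity. At least one slot is of type O, and the others are Weyl slots with arbitrary modules, not necessarily irreducible. The parameters are arbitrary nonzero numbers with $h_\nu=1$ in the O slots.

\subsection{Reduction to the vacuum component}

Let $\Omega$ be the component of $R$ in which all indices of the O slots are $0$. It is a bilinear form on the Weyl slots, or a number if there are none. Define
\[
\begin{array}{lll}
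\tau_2=\lambda_1,&\tau_3=s_1f_2/(f_1s_2)&\text{if slot 1 is of type O},\\[2pt]
\tau_1=r_2f_3/(f_2r_3),&\tau_3=g_1r_2/(r_1g_2)&\text{if slot 2 is of type O},\\[2pt]
\tau_1=g_2s_3/(s_2g_3),&\tau_2=\lambda_1&\text{if slot 3 is of type O}.
\end{array}
\]
When two lines apply they agree, because $h_\nu=1$ in the O slots. Consider the relations
\begin{equation}\label{vac}
\Omega X_\nu=X_\nu\Omega,\qquad\Omega Z_\nu=\tau_\nu X_{\nu'}Z_\nu\Omega\qquad\text{for each Weyl slot }\nu .
\end{equation}
Here $\nu'$ is the other Weyl slot, and $X_{\nu'}=1$ if there is no other.

\begin{theorem}\label{th:fock}
The map $R\mapsto\Omega$ is an isomorphism from $\Sol$ onto the space of solutions of \eqref{vac}.
\end{theorem}

\begin{proof}
\emph{Injectivity.} By the mirror symmetry we may fix an O slot which is slot $1$ or slot $2$. Let $\Omega'$ be the $(0,0)$ component of $R$ in this slot. Take the $(0,0)$ component of $[T_{11}],[T_{33}],[T_{13}],[S_{32}]$ in the first case, and of $[T_{11}],[T_{33}],[T_{12}],[T_{23}]$ in the second. Since $\langle0|Z=0$ and $Y|0\rangle=0$, we obtain \eqref{vac} for $\Omega'$ and the two other slots $\nu,\nu'$, whatever their types. If one of these is of type O, the relations show that $\Omega'$ is diagonal in it and is determined by its $(0,0)$ entry. So $\Omega$ satisfies \eqref{vac} and determines $\Omega'$.

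It remains to see that $\Omega'$ determines $R$. We display only the indices of the fixed slot. In the first case, $[T_{23}]$ expresses $(1-p^{a+1})Z_2X_3R^{a+1}_0$ through $R^a_0$. Left multiplication by $Z_2$ is injective on forms, also in type O, because $N_2Z=N_2$. So all $R^a_0$ are determined. Then $[T_{12}]$ expresses $R^a_{i+1}$ through $R^a_i$ and $R^{a-1}_i$. In the second case, $[T_{31}]$ expresses $R^{b+1}_0$ through $R^b_0$, and $[T_{13}]$ expresses $R^b_{j+1}$ through $R^b_j$ and $R^{b-1}_j$.

\emph{A particular solution.} First let all Weyl slots be of type X. Regard $G$ in \eqref{Kxxx} as a formal power series in $\zeta$, by means of $(z)_\infty=\sum_m(-z)^mp^{m(m-1)/2}/\prod_{l=1}^m(1-p^l)$. Then \eqref{ker} holds without the assumption $|q|<1$. Moreover $G$ is rational in two cases:
\begin{equation}\label{rat}
G=\frac{(p^{-k}\zeta/h_3)_i}{(\zeta)_{a+1}}\quad\text{if }h_1=1,\qquad\qquad
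G=\frac{(p^{-k}\zeta)_k}{(h_1p^{a-c}\zeta)_{c+1}}\quad\text{if }h_3=1 .
\end{equation}
If slot $2$ is of type O, put $R^\circ=\Res_{\zeta=0}K\,d\zeta/\zeta$. Otherwise we may assume that slot $1$ is of type O, and we put $R^\circ=\langle K\rangle_1$, which is a finite sum. Either functional has the shift property \eqref{res} with $\eta=h_2$. Hence $R^\circ$ is a solution of type XXX.

In every O slot, $R^\circ$ vanishes when the upper index is negative and the lower indices of all O slots are nonnegative. This is clear for $b<0$. If $h_1=1$ and $a<0\le i$, then $G$ is a polynomial of degree $i-a-1=b-j-1$. So $\langle K\rangle_1=0$, and for $j\ge0$ the residue at $0$ vanishes too. The case $h_3=1$, $c<0\le k$ is the same. Together with $Y|0\rangle=0$, this shows that $R^\circ$ restricts to a solution with the prescribed O slots. Its vacuum component $\Omega^\circ$ is diagonal with nonzero entries, since $G(0)=1$, and since $G=1/(1-\zeta)$ for $h_1=1$, $a=i=0$.

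\emph{Surjectivity.} Let $\mathcal A$ be the tensor product of the algebras $\W$ of the Weyl slots. Fix the upper indices $I$ and the lower indices $J$ of the O slots. We claim that the corresponding block of $R^\circ$ is $w^I_J\Omega^\circ$ for some $w^I_J\in\mathcal A$. By the conservation laws, a nonzero block shifts each remaining index by a fixed amount. So we need that its entries, divided by those of $\Omega^\circ$, are Laurent polynomials in those of $q^i,q^j,q^k$ which belong to Weyl slots. For the residue at $0$ this holds because $b,j$ are fixed, and the coefficient of $\zeta^b$ in $G$ is a polynomial in $p^a,p^{-k},p^{a-c}$. For $\langle K\rangle_1$ the indices $a,i$ are fixed. The pole $\zeta=p^{-m}$, $0\le m\le a$, contributes a constant times $p^{mb}(p^{-k-m}/h_3)_i$ to $\langle\zeta^{-b}G\rangle_1$, and $q^{ik+b(c-a)}$ is $q^{jk}$ times a monomial in $q^j,q^k$. This proves the claim.

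Now take arbitrary modules and any solution $\Omega$ of \eqref{vac}. Define $R$ by the blocks $w^I_J\Omega$. Its vacuum component is $\Omega$, since $w^0_0=1$. Moving $\Omega$ to the right by \eqref{vac}, we bring each block of \eqref{rlll} to the form $w\Omega=0$. Here $w\in\mathcal A$ depends neither on $\Omega$ nor on the modules. We know that $w\Omega^\circ=0$, that $\Omega^\circ$ is invertible, and that $\mathcal A$ acts faithfully in type X. Hence $w=0$, and $R\in\Sol$.
\end{proof}

\subsection{The 19 types}

\begin{corollary}\label{co:19}
Consider a type in $\{\mathrm X,\mathrm Z,\mathrm O\}^3$ containing O. If it contains exactly one Z, in slot $\nu$, and $\tau_\nu\notin q^\Z$, then $\Sol=0$. In all other cases $\dim\Sol=1$.
\end{corollary}

\begin{proof}
We solve \eqref{vac}, up to a scalar factor. The first relation says that $\Omega$ is diagonal in an X slot. In a Z slot it says that $\Omega$ depends only on the difference $d_\nu$, upper index minus lower index.

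For a single X slot, the diagonal entries are $\tau_\nu^m$. For two X slots they are $\tau_\nu^m\tau_{\nu'}^{m'}q^{mm'}$. For two Z slots, the second relations are first order recursions in $d_{\nu'}$ and $d_\nu$, with the solution $\tau_\nu^{-d_{\nu'}}\tau_{\nu'}^{-d_\nu}q^{-d_\nu d_{\nu'}}$.

For a single Z slot, the second relation is $(1-\tau_\nu q^{d_\nu})\Omega=0$. It has a nonzero solution exactly when $\tau_\nu=q^l$ with $l\in\Z$, namely $X_\nu^l$. For a Z slot $\nu$ and an X slot $\nu'$, the relations of slot $\nu'$ say that the $m$th diagonal entry is $(\tau_{\nu'}X_\nu)^m\Omega_0$. Those of slot $\nu$ then reduce to the relations of a single Z slot for $\Omega_0$.
\end{proof}

For OOZ, ZOO and OZO, the condition $\tau_\nu\in q^\Z$ is the one found in \cite{KMY}.

\section{Discussion}\label{s:dis}

\subsection{Summary}
Table \ref{tab} collects the results for the 27 types.

\begin{table}[h]
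\centering
\begin{tabular}{l|c|c|c}
type&$\dim\Sol$&parameters&treated in \cite{KMY}\\\hline
ZZZ&4&generic&yes\\
XXZ, ZXX, XZX&2&generic&yes\\
XXX, XZZ, ZZX&2&generic&no\\
ZXZ&6&generic&no\\\hline
OOO, OZZ, ZOZ, ZZO&1&all&yes\\
OOX, OXO, XOO, OXX, XOX, XXO&1&all&no\\
OOZ, OZO, ZOO&1 if $\tau_\nu\in q^\Z$, else 0&all&yes\\
the six permutations of OXZ&1 if $\tau_\nu\in q^\Z$, else 0&all&no
\end{tabular}
\medskip
\caption{Dimension of the solution space. In the last two rows $\nu$ is the Z slot.}\label{tab}
\end{table}

\subsection{Special parameters and remaining questions}
Genericity cannot be removed from the equality in Theorem \ref{th:dim}. Take type XXX with $h_1=h_2=1$ and $h_3\notin p^\Z$. By \eqref{ker} and \eqref{rat}, the arrays $\langle K\rangle_1$, $\langle K\rangle_{h_3}$ and $\Res_{\zeta=0}K\,d\zeta/\zeta$ are nonzero solutions. For $b<0$, only the first survives at $a=i=0$, and only the second at $a=i=-1$. Hence $\dim\Sol\ge3$, whereas $\mv=2$.

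For three Weyl slots we have not determined the exact dimension at such special parameters, nor explicit bases beyond the types X and Z. Roots of unity and the equation $RRRR=RRRR$ are not considered here.

\appendix
\section{Proof of Proposition \ref{pr:tool}}\label{app}

The proposition belongs to the theory of holonomic $q$-difference modules \cite{Sa}, and we claim no novelty for the methods. Part (i) adapts the compactness argument of Bieri and Strebel \cite{BiS}, whose invariant was extended to quantum tori by Brookes and Groves \cite{BG}. Part (ii) adapts the toric proof of Bernstein's theorem \cite{Kh,Fu}.

An irreducible $V_i$ is a quotient of some $A_i/A_i\psi_i$. The rank is additive in exact sequences, and $\MV$ is additive under Minkowski sums. By Lemma \ref{le:poly} we may therefore assume in both parts that $V=A/\sum_iA\psi_i$. Let $v$ be its generator.

Let $\xi\ne0$ be a real linear form on $\Gamma/\Lambda$. Since $\Lambda$ is isotropic of rank $n$, we have $\xi=\omega(\ell_\xi,\cdot)$ for some $\ell_\xi\in\Lambda_{\mathbb R}$. Let $\psi_i^\xi$ be the sum of the terms of $\psi_i$ of highest $\xi$-degree.

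\begin{lemma}\label{le:init}
There are $\ell\in\Lambda\setminus0$, with direction arbitrarily close to that of $\ell_\xi$, and a polynomial $\varphi$ with $\varphi(0)\neq0$, such that $\varphi(e^\ell)\in\sum_iA\psi_i^\xi$.
\end{lemma}

\begin{proof}
If some $\psi_i^\xi$ is a monomial, take $\varphi=1$. Otherwise consider those $i$ for which $\ell_\xi$ has a nonzero $i$th component. For such $i$, $\psi_i^\xi$ is a monomial times a polynomial in $e^{\gamma_i}$, where $\gamma_i\in\Gamma_i$ is primitive and parallel to this component. Thus $\ell_\xi$ lies in the rational subspace $\Lambda_{\mathbb R}\cap\sum_i\mathbb R\gamma_i$, and we choose $\ell$ in it. The $e^{\pm\gamma_i}$ generate a commutative algebra containing $e^\ell$. Its quotient by these polynomials is finite dimensional, which gives $\varphi$.
\end{proof}

\begin{proof}[Proof of (i)]
Write $\varphi(e^\ell)=\sum a_i\psi_i^\xi$, with each summand homogeneous of $\xi$-degree zero. Then $\sum a_i\psi_iv=0$ is a relation
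\begin{equation}\label{lower}
\varphi(e^\ell)v=\sum_\delta c_\delta e^\delta v,\qquad\xi(\delta)<0\ \text{ for all }\delta\text{ occurring}.
\end{equation}
Choose a Euclidean structure on $(\Gamma/\Lambda)_{\mathbb R}$, and use it to regard $\xi$ as a vector. Norms and scalar products of elements of $\Gamma$ refer to their images. We can arrange $\omega(\ell,\xi)>0$. This inequality and those in \eqref{lower} are open conditions on $\xi$. By compactness of the unit sphere, there are finitely many relations \eqref{lower} and an $\epsilon>0$ with the following property. For every $\gamma\in\Gamma$, one of the relations satisfies $\omega(\ell,\gamma)\ge\epsilon|\gamma|$ and $(\gamma,\delta)\le-\epsilon|\gamma|$ for all its $\delta$. Multiply this relation by $e^\gamma$. For large $|\gamma|$, the result expresses $\varphi(q^{-\omega(\ell,\gamma)}e^\ell)e^\gamma v$ through vectors $e^{\gamma+\delta}v$ with $|\gamma+\delta|<|\gamma|$.

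Take the pairs $(\ell,c)$ with $c$ a root of $\varphi$. By induction on the norm, the localized module is generated by the $e^\gamma v$ with $|\gamma|$ bounded. These are finitely many modulo $\Lambda$. For each pair, a prime ideal contains $e^\ell-cq^k$ for at most one $k$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\Bbbk$ be the fraction field of $\mathcal B$. The space $\Bbbk\otimes_{\mathcal B}A$ is graded by $\Gamma/\Lambda=\Z^n$, with one dimensional pieces. Let $\mathcal K$ be the Koszul complex of the commuting right multiplications by $\psi_1,\dots,\psi_n$ on it. It is obtained by localization from the tensor product of the resolutions $A_i\to A_i$ of the $V_i$. So its homology is $\Bbbk\otimes_{\mathcal B}V$, in degree zero. The analogous complex $\mathcal K^\xi$ of the $\psi_i^\xi$ is acyclic for $\xi\ne0$, because $A/\sum A\psi_i^\xi$ is torsion over $\mathcal B$ by Lemma \ref{le:init}.

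A basis of $\mathcal K$ is indexed by pairs $(I,\gamma)$ with $I\subset\{1,\dots,n\}$ and $\gamma\in\Z^n$. The differential sends $(I,\gamma)$ to a combination of the $(I\setminus i,\gamma+\delta)$ with $i\in I$ and $\delta\in\Delta_i$. Put $\Delta^I=\sum_{i\notin I}\Delta_i$ and
\[
t_\xi(I,\gamma)=\xi(\gamma)-\max\nolimits_{\Delta^I}\xi .
\]
The differential does not increase $t_\xi$. Choose a complete rational simplicial fan on whose cones the support functions of all $\Delta_i$ are linear, and represent its rays by primitive vectors. For a cone $\sigma$, let $\mathcal K_\sigma$ be the quotient complex whose basis consists of the pairs with $t_\xi>0$ for all rays $\xi$ of $\sigma$.

For $\sigma\ne0$, filter $\mathcal K_\sigma$ by the sum of these $t_\xi$. The filtration is exhaustive and bounded below. The graded complex is a direct summand of $\mathcal K^{\xi_\sigma}$, where $\xi_\sigma$ is the sum of the rays, because the differential of $\mathcal K^{\xi_\sigma}$ preserves each of these $t_\xi$. Hence $\mathcal K_\sigma$ is acyclic.

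Let $\mathcal K'$ be the finite dimensional subcomplex spanned by the pairs with $\gamma\in\Delta^I$. The projections, with simplicial signs, give a sequence of complexes
\[
0\to\mathcal K'\to\mathcal K\to\bigoplus_{\dim\sigma=1}\mathcal K_\sigma\to\dots\to\bigoplus_{\dim\sigma=n}\mathcal K_\sigma\to0 .
\]
We check its exactness for each pair $(I,\gamma)$. This is clear if $\gamma\in\Delta^I$. Otherwise we obtain the augmented cochain complex of the simplicial complex spanned by the rays with $t_\xi>0$. Since $t_\xi$ is linear in $\xi$ on each cone, this simplicial complex is homotopy equivalent to $\{\xi\mid t_\xi(I,\gamma)>0\}$. The latter set is nonempty and convex, so the sequence is exact.

It follows that $\mathcal K'$ and $\mathcal K$ have the same homology. Therefore
\[
\dim_\Bbbk(\Bbbk\otimes_{\mathcal B}V)=\sum_I(-1)^{|I|}\,\#(\Delta^I\cap\Z^n)=\MV(\Delta_1,\dots,\Delta_n).
\]
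The last equality is the lattice point formula for the mixed volume \cite[Sec.~5.4]{Fu}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKMS} V.~V.~Bazhanov, R.~M.~Kashaev, V.~V.~Mangazeev and S.~M.~Sergeev, Quantum dilogarithms and new integrable lattice models in three dimensions, arXiv:2512.23338.

\bibitem{BMS} V.~V.~Bazhanov, V.~V.~Mangazeev and S.~M.~Sergeev, Quantum geometry of 3-dimensional lattices and tetrahedron equation, arXiv:0911.3693.

\bibitem{BS} V.~V.~Bazhanov and S.~M.~Sergeev, Zamolodchikov's tetrahedron equation and hidden structure of quantum groups, J. Phys. A {\bf 39} (2006) 3295--3310.

\bibitem{Be} D.~N.~Bernstein, The number of roots of a system of equations, Funct. Anal. Appl. {\bf 9} (1975) 183--185.

\bibitem{BiS} R.~Bieri and R.~Strebel, Valuations and finitely presented metabelian groups, Proc. London Math. Soc. {\bf 41} (1980) 439--464.

\bibitem{BG} C.~J.~B.~Brookes and J.~R.~J.~Groves, Modules over crossed products of a division ring by an abelian group I, J. Algebra {\bf 229} (2000) 25--54.

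\bibitem{Fu} W.~Fulton, {\it Introduction to Toric Varieties}, Princeton Univ. Press (1993).

\bibitem{GR} G.~Gasper and M.~Rahman, {\it Basic Hypergeometric Series}, 2nd ed., Cambridge Univ. Press (2004).

\bibitem{IKSTY} R.~Inoue, A.~Kuniba, X.~Sun, Y.~Terashima and J.~Yagi, Solutions of tetrahedron equation from quantum cluster algebra associated with symmetric butterfly quiver, SIGMA {\bf 20} (2024) 113, arXiv:2403.08814.

\bibitem{KV} M.~M.~Kapranov and V.~A.~Voevodsky, 2-categories and Zamolodchikov tetrahedra equations, Proc. Sympos. Pure Math. {\bf 56}, Part 2 (1994) 177--259.

\bibitem{Kh} A.~G.~Khovanskii, Newton polyhedra and the genus of complete intersections, Funct. Anal. Appl. {\bf 12} (1978) 38--46.

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, {\it Quantum Groups and Their Representations}, Springer (1997).

\bibitem{KMY} A.~Kuniba, S.~Matsuike and A.~Yoneyama, New solutions to the tetrahedron equation associated with quantized six-vertex models, Commun. Math. Phys. {\bf 401} (2023) 3247--3276, arXiv:2208.10258.

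\bibitem{KO} A.~Kuniba and M.~Okado, Tetrahedron and 3D reflection equations from quantized algebra of functions, J. Phys. A {\bf 45} (2012) 465206.

\bibitem{Sa} C.~Sabbah, Syst\`emes holonomes d'\'equations aux $q$-diff\'erences, in {\it $D$-modules and Microlocal Geometry (Lisbon, 1990)}, de Gruyter (1993) 125--147.

\bibitem{Za} A.~B.~Zamolodchikov, Tetrahedra equations and integrable systems in three-dimensional space, Soviet Phys. JETP {\bf 52} (1980) 325--336.

\end{thebibliography}

\end{document}
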